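\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\MD}{\textsc{Metric Dimension}}
\newcommand{\GS}{\textsc{Geodetic Set}}
\newcommand{\SMD}{\textsc{Strong Metric Dimension}}
\newcommand{\VC}{\textsc{Vertex Cover}}
\newcommand{\SAT}{\textsc{3-SAT}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\SUBEXP}{\mathsf{SUBEXP}}
\newcommand{\ETH}{\textsf{ETH}}
\newcommand{\tw}{\mathtt{tw}}
\newcommand{\pw}{\mathtt{pw}}
\newcommand{\td}{\mathtt{td}}
\newcommand{\fvs}{\mathtt{fvs}}
\newcommand{\vc}{\mathtt{vc}}
\newcommand{\diam}{\mathtt{diam}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bs}{\overline{\sigma}}
\newcommand{\boxedtext}[1]{\par\medskip\noindent
  \fbox{\begin{minipage}{0.97\textwidth}#1\end{minipage}}\par\medskip}
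\newcommand{\defproblem}[3]{\boxedtext{#1\\
  \textbf{Input:} #2\\ \textbf{Question:} #3}}

\title{Short Proofs of Double-Exponential Lower Bounds\\
for Three Metric Problems in $\NP$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Foucaud, Galby, Khazaliya, Li, Mc~Inerney, Sharma, and Tale [ICALP 2024] found the first natural problems in $\NP$ with double-exponential lower bounds in the treewidth ($\tw$) or the vertex cover number ($\vc$). They showed that a $2^{2^{o(\tw)}}\cdot n^{\OO(1)}$-time algorithm for \MD\ or \GS\ on graphs of bounded diameter would refute the \ETH, as would a $2^{2^{o(\vc)}}\cdot n^{\OO(1)}$-time algorithm for \SMD.

We reprove all three lower bounds by direct reductions from \VC\ and \SAT. Each reduction takes about a page, including its verification, and the graphs produced have diameter $2$, $3$, and $4$, respectively. The proofs use no external result other than the $\NP$-hardness of the two source problems. Any of the above algorithms would place $\NP$ in deterministic time $2^{L^{\varepsilon}}$ for every $\varepsilon>0$, where $L$ is the input length. The bounds therefore keep their force after the recently announced refutations of the \ETH.
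\end{abstract}

\section{Introduction}

Courcelle's theorem~\cite{Courcelle} makes a great many graph problems fixed-parameter tractable by treewidth, but the dependence on the parameter that it guarantees is a tower of exponentials. For most familiar problems in $\NP$, a single exponential turns out to be enough. It is thus of interest to know which problems need a second one, and to have a transparent reason why.

\paragraph{Double-exponential lower bounds.}
The early examples were problems that are hard for the second level of the polynomial hierarchy or beyond~\cite{FHP,LampisMitsou,MarxMitsou}. Foucaud et al.~\cite{Source} then showed that the phenomenon already occurs inside $\NP$. Their proofs start from a partitioned form of \SAT\ and combine several families of gadgets, and much of the work goes into controlling the distances that these gadgets create. This paper gives much shorter proofs of the same theorems.

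\paragraph{The three problems.}
Let $G$ be a connected graph, and let $d$ denote its distance function. A vertex $w$ \emph{resolves} two distinct vertices $x,y$ if $d(w,x)\neq d(w,y)$. It \emph{strongly resolves} them if $y$ is on a shortest $w$--$x$ path or $x$ is on a shortest $w$--$y$ path. A set $S\subseteq V(G)$ is a \emph{(strong) resolving set} if every two distinct vertices are (strongly) resolved by a member of $S$. A vertex is \emph{covered} by $S$ if it is on a shortest path with both ends in $S$, and $S$ is a \emph{geodetic set} if it covers every vertex.

\defproblem{\MD\ / \GS\ / \SMD}{A connected graph $G$ on $n$ vertices and an integer $k$.}{Does $G$ have a resolving set / a geodetic set / a strong resolving set with at most $k$ vertices?}

\paragraph{Our contributions.}
The lower bounds of~\cite{Source} are stated under the Exponential Time Hypothesis (\ETH)~\cite{IP}. Refutations of the \ETH\ were announced in the autumn of 2026~\cite{Claude,MazorPass,OpenAI}, and we make no use of them. We derive the far stronger consequence $\NP\subseteq\SUBEXP$, where $\SUBEXP$ is the class of languages that, for every $\varepsilon>0$, can be decided in time $\OO(2^{L^{\varepsilon}})$ on inputs of length $L$.

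\boxedtext{Each of the following implies that $\NP\subseteq\SUBEXP$, and hence that the \ETH\ fails. Here $f:\mathbb{N}\to\mathbb{N}$ is arbitrary.
\begin{enumerate}
\item A $2^{f(\diam)^{o(\tw)}}\cdot n^{\OO(1)}$-time algorithm for \MD, even on graphs of diameter $2$ (Section~\ref{sec:md}).
\item A $2^{f(\diam)^{o(\tw)}}\cdot n^{\OO(1)}$-time algorithm for \GS, even on graphs of diameter $3$ (Section~\ref{sec:gs}).
\item A $2^{2^{o(\vc)}}\cdot n^{\OO(1)}$-time algorithm, or a kernel with $2^{o(\vc)}$ vertices, for \SMD, even on bipartite graphs of diameter $4$ (Section~\ref{sec:smd}).
\end{enumerate}}

As in~\cite{Source}, treewidth can be replaced by pathwidth or treedepth in the first two items, and by the feedback vertex set number in the first. The weaker hypothesis could also be read off from the original reductions. What is new is the simplicity of the constructions, and their small diameters. The matching algorithms of~\cite{Source} are separate results, which we neither use nor reprove.

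\section{Technical Overview}

As in~\cite{Source}, it suffices to give a polynomial-time reduction whose output has a logarithmic parameter. We also keep their idea of attaching the bulk of the graph to a logarithmic separator through a Sperner family of sets. The savings come from what the separator is asked to do.

\paragraph{\MD.}
In~\cite{Source}, a literal vertex must resolve a clause pair from the far side of a \emph{validation portal}. A tight budget keeps the solution out of the portals, and ten \emph{set identifying gadgets} take care of all other pairs. Each of these has a \emph{nullifier} vertex that stops it from resolving the clause pairs.

Here the separator only assigns names. Cut every edge of a \VC\ instance in the middle, which leaves a disjoint union of stars. Give the two halves of each edge the same name, and make all other names distinct. The two halves can then be told apart only from the star of one of the two endpoints, and this is the vertex cover constraint. A universal vertex reduces every question about distances to a question about adjacency.

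\paragraph{\GS.}
We take the textbook edge for each variable and triangle for each clause, and attach them to a single clique. This alone forces a solution vertex into every edge and triangle, so no pendant or global vertices are needed. A chosen vertex can cover its unchosen neighbors only along a shortest path of length $3$. The only pairs at that distance are a literal and one of its occurrences. This replaces the analysis in~\cite{Source} of all types of pairs of solution vertices.

\paragraph{\SMD.}
The construction in~\cite{Source} has twelve independent sets with bit representation gadgets, twelve \emph{connection portals}, and further global and pendant vertices. We use a bipartite graph of diameter $4$. Two vertices on its large side are at distance $4$ when their neighborhoods are disjoint, and then one of them must be chosen. If their neighborhoods intersect but differ, the small side strongly resolves them. It remains to represent a hard instance of \VC\ by disjointness of subsets of a logarithmic set, and a $3\times 3$ table does this.

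\section{Related Work}

\subsection{Double-Exponential Lower Bounds}

Apart from~\cite{Source}, the closest result is the double-exponential lower bound in treewidth for \textsc{Locating-Dominating Set} and \textsc{Test Cover} by Chakraborty, Foucaud, Majumdar, and Tale~\cite{CFMT}, who adapt the gadgets of~\cite{Source}. In those problems, too, the difficulty comes from vertices that have the same neighbors in a small separator. On graphs of diameter $2$, resolving sets are nearly the same as locating-dominating sets (see~\cite{FMNPV}). Their theorem thus offers another route to the bound for \MD, through their reduction from satisfiability and a further transformation. Section~\ref{sec:md} needs neither step.

The announced algorithms for \SAT\ run in time $2^{N^{1-o(1)}}$ on $N$ variables (see~\cite{AfterETH}), which is far from placing $\NP$ in $\SUBEXP$. Many \ETH-based bounds are recovered in~\cite{SH} under the Satisfiability Hypothesis, which implies $\NP\not\subseteq\SUBEXP$.

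\subsection{Metric Graph Problems}

All three problems are $\NP$-hard for constant treewidth when the diameter is unbounded~\cite{Benoit,LiPilipczuk,Tale25,Tale26}. These results do not give the theorems above, in which the diameter or the vertex cover number must be small.

Several of our ingredients have precedents. Naming vertices in binary by means of forced twins is standard for \MD~\cite{Source,GRRW}. Chakraborty, Ordyniak, and Siebertz~\cite{COS} reduce \VC\ to \MD\ by representing each edge with two markers, one for each endpoint. Our half-edges play the same role. Their reduction concerns bag-connected width parameters and uses linearly many forcing pairs.

The connection between \SMD\ and \VC\ is due to Oellermann and Peters-Fransen~\cite{OP}. It guides Section~\ref{sec:smd}, although we argue directly from the definition. Tale~\cite{Tale26} uses it for a short hardness proof in diameter $2$, which does not bound the vertex cover number. The double subdivision in Section~\ref{sec:smd} is Poljak's~\cite{Poljak}. Finally, Alon~\cite{Alon} showed that the edges of the complement of a bounded-degree graph can be covered by logarithmically many cliques. Our table is an explicit representation of this kind for subdivided graphs.

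\section{Preliminaries}

Logarithms are binary, and $[t]=\{1,\dots,t\}$. The set of neighbors of $x$ is $N(x)$. We write $\tw$, $\pw$, $\td$, $\fvs$, $\vc$, and $\diam$ for treewidth, pathwidth, treedepth, feedback vertex set number, vertex cover number, and diameter. Recall that $\tw(G)\le\pw(G)\le\td(G)\le |Z|+\td(G-Z)$ for every $Z\subseteq V(G)$.

\paragraph{Source problems.}
\VC\ asks whether $\vc(H)\le k$ for a given graph $H$ and integer $k$. We may assume that $H$ has an edge. \SAT\ asks whether a given nonempty set of clauses, each with three distinct literals, is satisfiable. Both problems are $\NP$-hard~\cite{GJ}.

\begin{observation}\label{obs:log}
Let $\kappa$ be a graph parameter and $c\ge 2$ a constant. Suppose that an $\NP$-hard problem reduces in polynomial time to a graph problem $\Pi$, so that inputs of length $L$ yield graphs with $\kappa=\OO(\log L)$. If $\Pi$ can be solved on these graphs in time $2^{c^{o(\kappa)}}\cdot n^{\OO(1)}$, then $\NP\subseteq\SUBEXP$ and the \ETH\ fails.
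\end{observation}

\begin{proof}
By composing reductions, every language in $\NP$ reduces to $\Pi$ on these graphs, with $n=L^{\OO(1)}$ and $\kappa=\OO(\log L)$. Then $c^{o(\kappa)}=L^{o(1)}$, so the language is decided in time $2^{L^{o(1)}}$. A \SAT\ formula with $N$ variables and no repeated clause has length $N^{\OO(1)}$, and so is decided in time $2^{o(N)}$.
\end{proof}

\paragraph{Set representation.}
Given a set $\Omega$ with at least two elements, put $q=\lceil\log|\Omega|\rceil+1\ge 2$. Assign to the elements $a\in\Omega$ distinct binary strings $a_1\dots a_q$ with $a_1=0$, and define
\[
\sigma(a)=\{2i-1+a_i : i\in[q]\},\qquad \bs(a)=[2q]\setminus\sigma(a).
\]
These sets have the following properties.
\begin{description}
\item[(P1)] The sets $\sigma(a)$ are pairwise distinct, and each has $q$ elements.
\item[(P2)] $\sigma(a)\cap\bs(b)=\emptyset$ if and only if $a=b$.
\item[(P3)] Every $\sigma(a)$ contains $1$, and every $\bs(a)$ contains $2$.
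\end{description}
Properties (P1) and (P3) are immediate. For (P2), disjointness means $\sigma(a)\subseteq\sigma(b)$, which by (P1) happens exactly when $a=b$. This is the Sperner property used in~\cite{Source}.

\section{Metric Dimension: Lower Bound for Diameter plus Treewidth}\label{sec:md}

\begin{theorem}\label{thm:md}
If \MD\ can be solved in time $2^{f(\diam)^{o(\tw)}}\cdot n^{\OO(1)}$ for some function $f$, even only on graphs of diameter $2$, then $\NP\subseteq\SUBEXP$ and the \ETH\ fails. The same holds with $\pw$, $\td$, or $\fvs$ in place of $\tw$.
\end{theorem}

\subsection{Reduction}

Let $(H,k)$ be an instance of \VC, and take $\Omega=V(H)\cup E(H)$. We build a graph $G$ in three steps.
\begin{itemize}
\item For each $v\in V(H)$, create a star $T_v$ with center $v$ and one leaf $e_v$ for each edge $e$ of $H$ incident with $v$. The \emph{name} of $v$ is $\sigma(v)$, and the name of $e_v$ is $\sigma(e)$.
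\item For each $i\in[2q]$, create two adjacent vertices $b_i$ and $b'_i$. Join both of them to every star vertex whose name contains $i$.
\item Create a vertex $z$ adjacent to all other vertices.
\end{itemize}
The output is $(G,k+2q)$.

\subsection{Correctness of the Reduction}

Because of $z$, the graph $G$ has diameter $2$. Hence a vertex resolves $x,y$ if and only if it is one of them or is adjacent to exactly one of them.

\begin{lemma}\label{lem:md1}
If $H$ has a vertex cover of size at most $k$, then $G$ has a resolving set of size at most $k+2q$.
\end{lemma}

\begin{proof}
Let $C$ be such a cover and let $B=\{b_1,\dots,b_{2q}\}$. We show that $B\cup C$ is a resolving set. For $x\notin B$, the set $\{i: b_i\in N(x)\}$ is $\{j\}$ if $x=b'_j$, is the name of $x$ if $x$ is a star vertex, and is $[2q]$ if $x=z$. These sets have sizes $1<q<2q$, respectively. By (P1), the only pairs that $B$ fails to resolve are therefore the pairs $e_u,e_v$ with $e=uv\in E(H)$. Such a pair is resolved by both $u$ and $v$, and one of these is in $C$.
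\end{proof}

\begin{lemma}\label{lem:md2}
If $G$ has a resolving set of size at most $k+2q$, then $H$ has a vertex cover of size at most $k$.
\end{lemma}

\begin{proof}
Let $S$ be such a set. No third vertex is adjacent to exactly one of $b_i,b'_i$, so $S$ contains one of these two for each $i\in[2q]$. Thus at most $k$ stars meet $S$. For an edge $e=uv$ of $H$, the neighborhoods of $e_u$ and $e_v$ differ only in $u$ and $v$. So $S$ contains one of $u,e_u,v,e_v$, and it meets $T_u$ or $T_v$. The centers of the stars that meet $S$ therefore form a vertex cover of $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:md}]
The reduction runs in polynomial time and is correct by Lemmas~\ref{lem:md1} and~\ref{lem:md2}. Deleting $z$ and all $b_i,b'_i$ leaves a forest of stars. Hence $\tw$, $\pw$, $\td$, and $\fvs$ are all at most $4q+3=\OO(\log|\Omega|)$. Apply Observation~\ref{obs:log} with $c=\max\{2,f(2)\}$.
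\end{proof}

\section{Geodetic Set: Lower Bound for Diameter plus Treewidth}\label{sec:gs}

\begin{theorem}\label{thm:gs}
If \GS\ can be solved in time $2^{f(\diam)^{o(\tw)}}\cdot n^{\OO(1)}$ for some function $f$, even only on graphs of diameter $3$, then $\NP\subseteq\SUBEXP$ and the \ETH\ fails. The same holds with $\pw$ or $\td$ in place of $\tw$.
\end{theorem}

\subsection{Reduction}

Take an instance of \SAT\ and add the clause $\{x,\neg x\}$ for each variable $x$. This does not affect satisfiability. Call the resulting formula $\psi$, and let $\Omega$ be its set of literals. The graph $G$ consists of a clique $K$ on the vertex set $[2q]$ and the following disjoint cliques, which we call \emph{groups}.
\begin{itemize}
\item Each variable $x$ has a group $\{x,\neg x\}$. Its vertex $\ell$ is joined to $\sigma(\ell)\subseteq K$.
\item Each clause $C$ has a group $\{\ell_C:\ell\in C\}$. Its vertex $\ell_C$ is joined to $\bs(\ell)\subseteq K$.
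\end{itemize}
The output is $(G,k)$, where $k$ is the number of groups.

\subsection{Correctness of the Reduction}

Call $\ell$ and $\ell_C$ \emph{opposite}. By (P2) and (P3), two vertices in different groups have a common neighbor if and only if they are not opposite. Every group vertex has a neighbor in the clique $K$. It follows that $G$ has diameter $3$, and that
\begin{equation}\label{eq:gs}
\text{two vertices in different groups are at distance $3$ if opposite, and $2$ otherwise.}
\end{equation}

\begin{lemma}\label{lem:gs1}
If $\psi$ is satisfiable, then $G$ has a geodetic set of size $k$.
\end{lemma}

\begin{proof}
Fix a satisfying assignment, and form $S$ by choosing from each group one vertex whose literal is true. Every $s\in S$ is opposite to some $s'\in S$. For $s=\ell_C$, take $s'=\ell$. For $s=\ell$, take $s'=\ell_C$, where $C$ is the added clause containing $\ell$.

Let $w$ be another vertex in the group of $s$. Its literal differs from that of $s$, so $w$ is not opposite to $s'$, and the two have a common neighbor $i\in K$. By~\eqref{eq:gs}, $(s,w,i,s')$ is a shortest path. Thus all groups are covered. Moreover, $(\ell,i,j,\ell_C)$ is a shortest path for all $i\in\sigma(\ell)$ and $j\in\bs(\ell)$, so any one opposite pair in $S$ covers $K$.
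\end{proof}

\begin{lemma}\label{lem:gs2}
If $G$ has a geodetic set of size at most $k$, then $\psi$ is satisfiable.
\end{lemma}

\begin{proof}
Let $S$ be such a set. A shortest path that meets a group has an end in that group. Otherwise, it would enter the group from one vertex of $K$ and leave it to another, and the edge between those two would be a shortcut. So $S$ meets each of the $k$ groups, and hence it consists of exactly one vertex from each. Its vertices in the variable groups define a truth assignment.

Consider a clause $C$. Let $\ell_C$ be the vertex of $S$ in its group, and let $w$ be another vertex of this group. A shortest path that covers $w$ has $\ell_C$ as one end. Its other end $s'\in S$ is in a different group, so the path also contains a vertex of $K$. It therefore has at least four vertices, and $s'=\ell$ by~\eqref{eq:gs}. Thus $\ell$ is true and $C$ is satisfied.
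\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gs}]
The reduction runs in polynomial time and is correct by Lemmas~\ref{lem:gs1} and~\ref{lem:gs2}. The components of $G-K$ have at most three vertices. Hence $\tw$, $\pw$, and $\td$ are all at most $2q+3=\OO(\log|\Omega|)$. Apply Observation~\ref{obs:log} with $c=\max\{2,f(3)\}$.
\end{proof}

\section{Strong Metric Dimension: Lower Bound for Vertex Cover}\label{sec:smd}

\begin{theorem}\label{thm:smd}
If \SMD\ can be solved in time $2^{2^{o(\vc)}}\cdot n^{\OO(1)}$, or has a kernel with $2^{o(\vc)}$ vertices, even only on bipartite graphs of diameter $4$, then $\NP\subseteq\SUBEXP$ and the \ETH\ fails.
\end{theorem}

\subsection{Reduction}

Let $(H,k)$ be an instance of \VC, and take $\Omega=V(H)\cup E(H)$. Fix an order on the two endpoints of each edge. Let $H'$ be obtained from $H$ by replacing each edge $e=(u,v)$ with a path $(u,e_u,e_v,v)$. Then~\cite{Poljak}
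\begin{equation}\label{eq:poljak}
\vc(H')=\vc(H)+|E(H)|.
\end{equation}
Indeed, a cover of $H$ extends to a cover of $H'$ by adding $e_v$ if it contains $u$, and $e_u$ otherwise. Conversely, a cover of $H'$ contains at least one of $e_u,e_v$, and contains both if it avoids $u$ and $v$. Removing these inner vertices, and adding $u$ in the latter case, saves at least one vertex per edge and leaves a cover of $H$.

Let $K$ be the disjoint union of three copies $K_1,K_2,K_3$ of $[2q]$. The graph $G$ is bipartite, with sides $K$ and $W=V(H')\cup\{a^+:a\in K\}$. Its edges are as follows.
\begin{itemize}
\item Each vertex $a^+$ is adjacent to all of $K\setminus\{a\}$.
\item The neighbors of the vertices of $H'$ are given by this table.
\[
\begin{array}{l|ccc}
 & \text{in }K_1 & \text{in }K_2 & \text{in }K_3\\ \hline
w\in V(H) & \sigma(w) & \sigma(w) & \emptyset\\
e_u,\text{ for }e=(u,v) & \bs(u) & \emptyset & \sigma(e)\\
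e_v,\text{ for }e=(u,v) & \emptyset & \bs(v) & \bs(e)
\end{array}
\]
\end{itemize}
The output is $(G,k'+6q)$, where $k'=k+|E(H)|$.

\subsection{Correctness of the Reduction}

\begin{lemma}\label{lem:smd0}
Distinct vertices $x,y\in W$ have distinct neighborhoods. They are at distance $4$ if $xy\in E(H')$, and at distance $2$ otherwise. Vertices $x\in W$ and $a\in K$ that are not adjacent are at distance $3$. Distinct vertices of $K$ are at distance $2$.
\end{lemma}

\begin{proof}
The neighborhood of $a^+$ has size $6q-1$ and determines $a$. The neighborhood of a vertex of $H'$ has size $2q$. It determines the row of the table and then, by (P1), the vertex. This proves the first assertion.

Any two vertices of $K$ have a common neighbor of the form $a^+$. Since $G$ is bipartite and has no isolated vertex, distances between $W$ and $K$ are $1$ or $3$, and distances within $W$ are $2$ or $4$.

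It remains to see which pairs in $W$ have no common neighbor. A vertex $a^+$ misses only one vertex of $K$, so it shares a neighbor with every other vertex of $W$. Two vertices from the same row share a neighbor by (P3). Two different rows are both nonempty in exactly one column, and (P2) applies there. It shows that the pairs with no common neighbor are exactly the pairs $u,e_u$ (column $K_1$), $v,e_v$ (column $K_2$), and $e_u,e_v$ (column $K_3$), for $e=(u,v)$. These are the edges of $H'$.
\end{proof}

\begin{lemma}\label{lem:smd1}
If $H'$ has a vertex cover of size at most $k'$, then $G$ has a strong resolving set of size at most $k'+6q$.
\end{lemma}

\begin{proof}
Let $C$ be such a cover and let $S=C\cup K$. A pair is strongly resolved by either of its members, so consider distinct $x,y\in W\setminus C$. They do not form an edge of $H'$. By Lemma~\ref{lem:smd0}, $d(x,y)=2$ and, after possibly swapping $x$ and $y$, there is some $a\in N(y)\setminus N(x)$. Then $d(a,x)=3=d(a,y)+d(y,x)$, so $a\in S$ strongly resolves $x,y$.
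\end{proof}

\begin{lemma}\label{lem:smd2}
If $G$ has a strong resolving set of size at most $k'+6q$, then $H'$ has a vertex cover of size at most $k'$.
\end{lemma}

\begin{proof}
Let $S$ be such a set. A vertex outside $\{x,y\}$ that strongly resolves $x,y$ is at distance more than $d(x,y)$ from one of them. By Lemma~\ref{lem:smd0}, there is no such vertex when $xy\in E(H')$, since then $d(x,y)=4=\diam(G)$. Nor is there one for a pair $a,a^+$, since $d(a,a^+)=3$ and every vertex is within distance $3$ of both. So $S\cap V(H')$ is a vertex cover of $H'$, and $S$ has a further vertex in each of the $6q$ disjoint pairs $\{a,a^+\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smd}]
The reduction runs in polynomial time and is correct by~\eqref{eq:poljak} and Lemmas~\ref{lem:smd1} and~\ref{lem:smd2}. The graph $G$ is bipartite of diameter $4$, and $K$ is a vertex cover of it of size $6q=\OO(\log|\Omega|)$. Observation~\ref{obs:log} gives the statement on algorithms. Computing a kernel with $2^{o(\vc)}$ vertices and trying all of its vertex subsets would take time $2^{2^{o(\vc)}}\cdot n^{\OO(1)}$, which gives the statement on kernels.
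\end{proof}

\section{Conclusion}

The three lower bounds of~\cite{Source} follow from attaching a very simple graph to a logarithmic separator: a forest of stars for \MD, disjoint edges and triangles for \GS, and an independent set for \SMD. The diameter in Theorem~\ref{thm:md} cannot be lowered, since graphs of diameter $1$ are complete. Our construction for \GS\ uses triangles outside the separator, and so it does not bound the feedback vertex set number. It would be interesting to find an equally short reduction that does.

\end{document}
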